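\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Exact threshold for anticipatory, complete and lag synchronizations in systems with long time-delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A necessary and sufficient condition is obtained for anticipatory, complete and lag synchronization of unidirectionally coupled piecewise linear time-delay systems, for all sufficiently long feedback delays. Synchronization is global and exponential exactly when the equilibria on the steepest segments of the nonlinearity are transversally stable. For the system of Senthilkumar and Lakshmanan this replaces the local sufficient condition $a>1.5|b_2|$ by the exact global condition $-a<1.5b_2<\sqrt{a^2+\omega_H^2}$, where $\omega_H$ is a Hopf frequency. No criterion that uses only the slope bounds of the nonlinearity, such as the circle criterion, can reach this threshold. The proof uses the dynamics of the drive: excursions that amplify the error are always outweighed by others that damp it.
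\end{abstract}

\section{Introduction}

A chaotic response system may copy its drive at the same instant \cite{pc}, trail it \cite{rpk} or run ahead of it \cite{voss}. These states are called complete, lag and anticipatory synchronization. They are of particular interest in time-delay systems, where a single scalar equation with a long delay generates the hyperchaotic signals that have been proposed for secure communication \cite{pyragas}.

Senthilkumar and Lakshmanan \cite{sl,slpre} found all three states in one pair of piecewise linear delay equations. Using a Krasovskii--Lyapunov functional, they derived the sufficient condition $a>1.5|b_2|$ for local stability, where $a$ is the damping and $b_2$ is the feedback strength of the response. That method was later examined for other time-dependent error equations \cite{zhou,skl}, and Halanay's inequality \cite{halanay} shows that the condition is in fact global. Delay-dependent conditions come from criteria of Myshkis--Yorke type (see \cite{ltt} and the recent review \cite{bbd}), from the circle criterion \cite{zames}, and from matrix inequalities for Lur'e systems \cite{ysv}. All of these regard the slope seen by the error as an arbitrary function of time between two bounds.

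A necessary condition comes from the theory of bubbling: every orbit of the drive must be transversally stable \cite{abs,fyds}. Orbits of low period are often the first to lose this stability \cite{ho}. To our knowledge, however, the necessary and the sufficient conditions have not been shown to meet for these systems.

We prove that they meet for all sufficiently long delays, and that the equilibria alone decide synchronization of every trajectory. We also show that slope bounds cannot give this result at any delay. Our starting point is an energy inequality with Popov's multiplier \cite{popov}. For a time-varying slope this inequality contains a term of the wrong sign. The new step is to control that term using the equation of the drive.

Sections 2 and 3 give the model and the stability condition, and Sections 4--6 contain the proof. Section 7 applies the result to the three kinds of synchronization, and Section 8 compares it with conditions based on slopes.

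\section{Scalar piecewise linear delay system}

The drive is
\begin{equation}\label{drive}
\dot x_1(t)=-ax_1(t)+b_1f(x_1(t-\tau_1)),\qquad a>0 .
\end{equation}
We make two assumptions.
\begin{itemize}
\item[(H1)] $f$ is bounded, continuous and piecewise linear with finitely many pieces. Its least slope is $-k<0$, and its greatest slope $k_+\ge0$ satisfies $k_+<k$.
\item[(H2)] $kb_1>a$, and each maximal closed interval $\Sigma_i$ on which $f$ has slope $-k$ contains an equilibrium $x_i^*$ of (\ref{drive}) in its interior.
\end{itemize}
The function of Lu and He \cite{lh} used in \cite{sl} is odd, with
\begin{equation}\label{luhe}
f(x)=\begin{cases}x,&0\le x\le0.8,\\ 2-1.5x,&0.8\le x\le4/3,\\ 0,&x\ge4/3.\end{cases}
\end{equation}
Here $k=1.5$ and $k_+=1$. The steep intervals are $\pm[0.8,4/3]$, with equilibria $\pm2b_1/(a+1.5b_1)$. Both assumptions hold whenever $b_1>a$, which includes the ratios $b_1/a=1.2$ and $1.25$ used in \cite{sl}.

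We write $\Sigma=\bigcup_i\Sigma_i$. The signed distance $d(x)=\dist(x,\Sigma)-\dist(x,\mathbb R\setminus\Sigma)$ is positive exactly outside $\Sigma$, and $d_+=\max(d,0)$.

\section{Stability condition for synchronization}

The response is
\begin{equation}\label{resp}
\dot x_2(t)=-ax_2(t)+b_2f(x_2(t-\tau_1))+b_3f(x_1(t-\tau_2)),\qquad b_1=b_2+b_3 .
\end{equation}
Choose the origin of time so that $u(t)=x_1(t+\tau_1-\tau_2)$ solves (\ref{drive}) for $t\ge0$. The error $\Delta=x_2-u$ then satisfies
\begin{equation}\label{err}
\dot\Delta(t+\tau_1)+a\Delta(t+\tau_1)=b_2\bigl[f(u(t)+\Delta(t))-f(u(t))\bigr].
\end{equation}
Let $\omega_H\in(0,\pi/\tau_1)$ be the root of $\omega_H\tau_1+\arctan(\omega_H/a)=\pi$.

\begin{theorem}\label{main}
Assume (H1) and (H2). There is a number $\tau_*$, depending only on $f$ and $b_1/a$, such that for $a\tau_1\ge\tau_*$ and every $\tau_2\ge0$ the following are equivalent.
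\begin{itemize}
\item[(i)] $-a<kb_2<\sqrt{a^2+\omega_H^2}$.
\item[(ii)] The state $\Delta=0$ is locally asymptotically stable when the drive rests at an equilibrium $x_i^*$.
\item[(iii)] There is $\varepsilon>0$ such that every solution of (\ref{drive}), (\ref{resp}) satisfies
\[|\Delta(t)|\le Me^{-\varepsilon t}\max_{[-\tau_1,0]}|\Delta|\qquad(t\ge0),\]
where $M$ depends only on the parameters and on a bound for the initial data.
\end{itemize}
\end{theorem}

Clearly (iii) implies (ii). For $u\equiv x_i^*$ and small $\Delta$, equation (\ref{err}) is exactly $\dot\Delta=-a\Delta-kb_2\Delta(t-\tau_1)$. By Hayes' theorem \cite{hayes}, this equation is asymptotically stable if and only if (i) holds. If $k|b_2|<a$, then $|\Delta|'\le-a|\Delta|+k|b_2||\Delta(t-\tau_1)|$, and Halanay's inequality gives (iii). It remains to prove (iii) when $a\le kb_2<\sqrt{a^2+\omega_H^2}$.

Rescale time so that $a=1$, and put
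\[\tau=\tau_1,\quad\omega=\omega_H,\quad\alpha_1=kb_1>1,\quad\alpha_H=\sqrt{1+\omega^2},\quad\alpha=kb_2\in[1,\alpha_H).\]
Through Section 6, $\tau$ is large and $o(1)$ refers to $\tau\to\infty$. Positive constants $c,C$ depend only on $f$ and $b_1$, and may change from line to line. Constants $C_\tau$ may also depend on $\tau$.

We first reduce (iii) to a statement about solutions defined for all time. Since $f$ is bounded, every solution eventually satisfies $|u|,|\Delta|\le C$. By Gronwall's inequality it suffices to treat solutions that do so from the start. Call $t\ge0$ an \emph{$\varepsilon$-peak} if $\Delta(t)\ne0$ and $|\Delta(t')|\le|\Delta(t)|e^{\varepsilon|t'-t|}$ for all $t'\ge0$.

Suppose that, for some $\varepsilon>0$, no such solution has an $\varepsilon$-peak later than $1/\varepsilon$. For given $t$, a maximizer of $|\Delta(t')|e^{-\varepsilon|t'-t|}$ over $t'\ge0$ is an $\varepsilon$-peak, unless $\Delta$ vanishes for all $t'\ge0$. Hence $|\Delta(t)|\le e^{1-\varepsilon t}\max_{[0,1/\varepsilon]}|\Delta|$, and (iii) follows.

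Otherwise there are solutions $(u_j,\Delta_j)$ with $(1/j)$-peaks $t_j>j$. Set
\begin{gather*}
A_j=|\Delta_j(t_j)|,\qquad X_j=u_j(t_j+\cdot),\qquad y_j=\Delta_j(t_j+\cdot)/A_j,\\
p_j=b_2\int_0^1\bigl[k+f'(X_j+\theta A_jy_j)\bigr]\,d\theta,
\end{gather*}
where $f'$ means $-k$ on $\Sigma$ and the right derivative elsewhere. Along a subsequence, $A_j\to A\in[0,C]$, the functions $X_j,y_j$ converge locally uniformly, and $p_j$ converges weak$^*$.

The limit $X$ solves (\ref{drive}) on $\mathbb R$, and $X$ and $\dot X$ are bounded and Lipschitz with constants $C$. The limits $y,p$ satisfy $|y|\le|y(0)|=1$ and
\begin{equation}\label{lin}
\dot y(t+\tau)+y(t+\tau)=(p(t)-\alpha)y(t),\qquad0\le p\le\alpha(1+k_+/k).
\end{equation}
After changing $p$ on a null set, we also have
\begin{equation}\label{pprop}
p\ge c\,\bigl|\{\theta\in[0,1]:X+\theta Ay\notin\Sigma\}\bigr|,\qquad p=0\ \text{ where }d(X)<-A|y| .
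\end{equation}
The first property follows from Fatou's lemma, since $k+f'\ge c$ on the open set $\mathbb R\setminus\Sigma$. The second holds because at such times $p_j=0$ for large $j$. In particular,
\begin{equation}\label{plow}
p\ge\frac{c\,d(X)}{d(X)+A|y|}\qquad\text{where }d(X)>0 .
\end{equation}
The case $A=0$ corresponds to an infinitesimal error. We shall prove that these properties force $y\equiv0$, which contradicts $|y(0)|=1$.

\section{Energy balance of the error}

Put $m(\xi)=\alpha_H+(1+i\xi)e^{i\xi\tau}$. Then
\begin{equation}\label{mprime}
m(\omega)=0,\qquad m'(\omega)=-\omega/\alpha_H-i\alpha_H(\tau+\alpha_H^{-2}).
\end{equation}
Let $Q=2/[\alpha_H(\tau+\alpha_H^{-2})]$, so that $Q\le2/\tau$.

\begin{lemma}\label{symbol}
For all real $\xi$,
\[\frac{(\xi^2-\omega^2)^2}{2(\xi^2+\omega^2)}\le\xi^2-\omega^2+Q\xi\im m(\xi)+C\tau^{-2}|m(\xi)|^2 .\]
\end{lemma}

\begin{proof}
Both sides are even in $\xi$. For $\xi\ge2\omega$, the left side is at most $\xi^2/2$. The claim then follows from $\xi^2-\omega^2\ge3\xi^2/4$ and $|Q\xi\im m|\le\xi^2/4+Q^2|m|^2$.

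For $0\le\xi\le2\omega$, the left side is at most $(\xi-\omega)^2$. The function $g=\xi^2-\omega^2+Q\xi\im m$ has $g(\omega)=g'(\omega)=0$ by (\ref{mprime}). Also $|g''|\le C$, because $\xi\tau\le2\pi$. Thus $|g|\le C(\xi-\omega)^2$. The angle $\vartheta=\xi\tau+\arctan\xi-\pi$ satisfies $\tau|\xi-\omega|\le|\vartheta|\le\pi$. Hence $|m|\ge2|\sin(\vartheta/2)|\ge(2/\pi)\tau|\xi-\omega|$, which completes the proof.
\end{proof}

Define the operators
\[Vw=\dot w(\cdot+\tau)+w(\cdot+\tau)+\alpha_Hw,\qquad Uw=\dot w-\omega w+2\omega^2\int_0^\infty e^{-\omega r}w(\cdot-r)\,dr .\]
Their symbols are $m(\xi)$ and $(\omega^2-\xi^2)/(\omega+i\xi)$. Put
\[q=Uy,\qquad\eta=\dot y-q,\qquad\zeta=\eta+i\omega y,\qquad S=|\zeta| .\]
Then $S\le4\omega\le C/\tau$, and differentiation gives $\dot\zeta=i\omega\zeta+(1+i)\omega q$. Thus $q$ measures the departure of $y$ from a sinusoid of frequency $\omega$, and $S$ is the maximal slope of that sinusoid. We introduce the dissipation
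\[\ell=py^2+q^2,\qquad L(J)=\int_J\ell\,dt .\]
By the Cauchy--Schwarz inequality, for $t'\le t$,
\begin{equation}\label{rot}
\bigl|\zeta(t)-e^{i\omega(t-t')}\zeta(t')\bigr|\le\omega\sqrt{2(t-t')L([t',t])} .
\end{equation}
Finally, let $\gamma=\alpha_H-\alpha>0$, $\kappa=(1-k_+/k)/4$ and
\[\Gamma=\{t:\ p(t)>0,\ |y(t)|<QS(t)/\kappa\}.\]
The next lemma shows that the error can gain energy only on $\Gamma$.

\begin{lemma}\label{energy}
For $\chi(t)=e^{-\varepsilon|t|}$ and all sufficiently small $\varepsilon>0$,
\[(2\kappa\gamma-C_\tau\varepsilon)\int\chi^2y^2+c\int\chi^2\ell\le C\tau^{-2}\int_\Gamma\chi^2S^2 .\]
\end{lemma}

\begin{proof}
We have $\xi^2-\omega^2=|m|^2-2\alpha_H\re m$. So Lemma \ref{symbol} and Plancherel's theorem give, for real $w\in H^1(\mathbb R)$,
\[\tfrac12\int(Uw)^2\le\int\bigl[(1+C\tau^{-2})(Vw)^2-2\alpha_Hw\,Vw+Q\dot w\,Vw\bigr].\]
Take $w=\chi y$. By (\ref{lin}), $Vy=(p+\gamma)y$. The functions $Uw$, $Vw$, $\dot w$ have $L^2$ norms at most $C_\tau\|\chi y\|_2$. They differ in $L^2$ from $\chi q$, $\chi(p+\gamma)y$, $\chi\dot y$ by at most $C_\tau\varepsilon\|\chi y\|_2$.

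Since $p+\gamma\le\alpha_H(1+k_+/k)$, we have $2\alpha_H-(1+C\tau^{-2})(p+\gamma)\ge2\kappa$. Integration by parts gives $|\int\chi^2y\dot y|\le\varepsilon\int\chi^2y^2$. Therefore
\[\int\chi^2\bigl[\tfrac12q^2+2\kappa(p+\gamma)y^2-Qpy(\eta+q)\bigr]\le C_\tau\varepsilon\int\chi^2y^2 .\]
For large $\tau$, $Qp|yq|\le q^2/4+\kappa py^2/2$. The term $Qp|y\eta|$ is at most $\kappa py^2$ outside $\Gamma$, and at most $CQ^2S^2$ on $\Gamma$. This proves the lemma.
\end{proof}

We also need to know that the error is small only briefly.

\begin{lemma}\label{node}
Let $J$ be an interval of length at most $\tau/10$, and let $s>0$. Suppose that $L(J)\le s^2$ and that $s/2\le S\le2s$ at some point of $J$. Then $s/3\le S\le3s$ on $J$. For $0<\sigma\le1$, the set $\{t\in J:|y(t)|\le\sigma s\}$ has diameter at most $C(\sigma+L(J)/s^2)$.
\end{lemma}

\begin{proof}
By (\ref{rot}), $\zeta$ differs on $J$ from a uniform rotation by $o(1)s$. This gives the bounds on $S$. At a point of the set, $|\im\zeta|\le\omega s$, so $\zeta$ makes an angle $o(1)$ with the real axis. On $J$ it turns through at most $\pi/10+o(1)$. Thus, if the set is nonempty, $\eta$ has constant sign on $J$ and $|\eta|\ge s/4$.

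Integrating $\dot y=\eta+q$ between two points of the set at distance $h$ gives $sh/4\le2\sigma s+\sqrt{hL(J)}$. The bound on $h$ follows.
\end{proof}

\section{Excursions of the drive}

For a fixed $i$, the function $Y=X-x_i^*$ satisfies
\begin{equation}\label{Yeq}
\dot Y(t+\tau)+Y(t+\tau)+\alpha_1Y(t)=F(t),\qquad|F|\le C\dist(X,\Sigma_i).
\end{equation}
The characteristic function is
\[N(z)=(1+z)e^{z\tau}+\alpha_1=\alpha_1(1+e^{\varphi(z)}),\qquad\varphi(z)=z\tau+\log\frac{1+z}{\alpha_1}.\]
Its roots lie close to a curve, as usual for long delays \cite{lwy}. We need a root near the point where this curve crosses the imaginary axis.

Let $\Omega_0=\sqrt{\alpha_1^2-1}$. Then $\varphi(i\Omega_0)$ is imaginary, so there is an odd $j_0$ with $|\varphi(i\Omega_0)-i\pi j_0|\le\pi$. The map $z\mapsto z-(\varphi(z)-i\pi j_0)/\tau$ is a contraction of the disc $|z-i\Omega_0|\le4/\tau$ into itself. Its fixed point $\lambda=\nu+i\Omega$ is a root of $N$, and $\re\varphi(\lambda)=0$ gives $|\nu|\le C\tau^{-2}$.

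Let $\mu=c_0\tau^{-2}$, where $c_0>0$ is a small constant fixed in the next proof. For $n\in\mathbb Z$ put
\[J_n=\Bigl[\frac{n\tau}{10},\frac{(n+1)\tau}{10}\Bigr],\qquad w_n(t)=e^{-\mu\dist(t,J_n)},\qquad M_n=\int_{J_n}\dist(X,\Sigma_i)\,dt,\]
and define
\[E(t)=\Bigl(\sum_nw_n(t)^4M_n^2\Bigr)^{1/2}.\]
Note that $\sum_nw_n(t)\le C\tau$, and that $E(t')\le CE(t)$ when $|t-t'|=O(\tau)$. The next lemma says that, up to an error $E$, the drive locally obeys the same relations as the wave $e^{\lambda t}$.

\begin{lemma}\label{wave}
Let $\Theta(z)=\sum_{j=1}^3c_je^{zh_j}$, where $c_j,h_j$ are real, $|c_j|,|h_j|\le C$ and $\Theta(\lambda)=0$. Then $\bigl|\sum_jc_jY(t+h_j)\bigr|\le CE(t)$ for all $t$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Nlow}
|N(z)|\ge c|z-\lambda|\qquad\text{for }|\re z|\le2\mu,\ \im z\ge0 .
\end{equation}
This is clear when $|z|$ exceeds a suitable constant, so let $|z|\le C$. We have $|1+e^{\varphi(z)}|\ge c$ unless $|\varphi(z)-i\pi j|\le\pi/2$ for some odd $j$. In that case $|1+e^{\varphi(z)}|\ge c|\varphi(z)-i\pi j|$.

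If $j=j_0$, then $|\varphi(z)-i\pi j|=|\varphi(z)-\varphi(\lambda)|\ge(\tau-2)|z-\lambda|$. If $j\ne j_0$, then $|\varphi(z)-\varphi(i\Omega_0)|\ge\pi/2$, and so $|\im z-\Omega_0|\ge1/\tau$. For small $c_0$ it follows that
\[|\re\varphi(z)|\ge c|\im z-\Omega_0|-Cc_0/\tau\ge\tfrac c2|\im z-\Omega_0|.\]
Since here $|z-\lambda|\le C|\im z-\Omega_0|$, this proves (\ref{Nlow}).

Now $|\Theta(z)|\le C\min(1,|z-\lambda|)$ in the strip $|\re z|\le2\mu$. By (\ref{Nlow}) and conjugation, $\Theta/N$ is analytic inside this strip and bounded by $C/(1+|z|)$. By the Paley--Wiener theorem, it is the two-sided Laplace transform of a function $K$ with $\int K^2e^{4\mu|t|}\,dt\le C$.

The identity $N\cdot(\Theta/N)=\Theta$ shows that $K$ has jumps $c_j$ at the points $\tau-h_j$, and that elsewhere $\dot K(t)=-K(t)-\alpha_1K(t-\tau)$. So $\dot K$ obeys the same weighted bound away from the jumps. On an interval of length at least $1$, $\sup K^2\le C\int(K^2+\dot K^2)$, with an additional constant if the interval contains a jump. Hence
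\[\sum_nw_n(t)^{-4}\sup_{t'\in J_n}K(t-t')^2\le C .\]
Since $K$ is integrable and $Y,\dot Y$ are bounded, convolving (\ref{Yeq}) with $K$ gives $\sum_jc_jY(t+h_j)=(K*F)(t)$. The Cauchy--Schwarz inequality in $n$ finishes the proof.
\end{proof}

Fix $\delta_0\in(0,1)$ smaller than a quarter of the distance between any two of the points $x_i^*$ and endpoints of the $\Sigma_i$. We measure the size of excursions by
\[D(t)=\min\bigl\{\delta_0,\ (d(X(t))+AS(t))_+\bigr\},\qquad\Lambda(t)=\max_{t'}D(t')e^{-\mu|t-t'|}.\]
If $\dist(X(t),\Sigma_i)\le\delta_0$, then for all $t'$
\begin{equation}\label{env}
\dist(X(t'),\Sigma_i)\le C\Lambda(t)e^{\mu|t-t'|}.
\end{equation}
Indeed, if the left side is at most $\delta_0$, then it equals $d_+(X(t'))\le D(t')$. Otherwise $D=\delta_0$ at some time between $t$ and $t'$, and the left side is at most $C$. Under the same assumption, (\ref{env}) gives
\begin{equation}\label{crude}
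M_n\le C\tau\Lambda(t)/w_n(t),\qquad E(t)\le C\tau^{3/2}\Lambda(t).
\end{equation}

In the next section the drive will be near an endpoint of some $\Sigma_i$. We always take this to be the right endpoint $x^+$, and write $\delta=x^+-x_i^*>4\delta_0$. For a left endpoint, reverse the signs of $Y$ and $y$.

\section{Sufficiency of the stability condition}

We first bound the gain in Lemma \ref{energy} by the size of the nearby excursions.

\begin{lemma}\label{gain}
If $t_0\in\Gamma\cap J_n$, then
\[\int_{\Gamma\cap J_n}S^2\le C\tau^{3/2}L(J_n)+CS(t_0)^2\min\{\tau^{-1},\ \tau^{3/4}\Lambda(t_0)^{1/2}\}.\]
\end{lemma}

\begin{proof}
Let $s=\max_{J_n}S$ and $\Lambda=\Lambda(t_0)$. If $L(J_n)\ge\tau^{-1/2}s^2$, the first term suffices. Otherwise Lemma \ref{node}, with $\sigma=Q/\kappa$, gives $s\le3S(t_0)$ and
\[\operatorname{diam}(\Gamma\cap J_n)\le C(\tau^{-1}+L(J_n)/s^2)=o(1).\]
This proves the claim when $\Lambda>\tau^{-3}$. For $\Lambda\le\tau^{-3}$, it suffices to show that the diameter is also at most $C\tau^{3/4}\Lambda^{1/2}$.

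On $\Gamma$ we have $d(X)\ge-A|y|\ge-AS/2$ by (\ref{pprop}). Since $D(t_0)\le\Lambda<\delta_0$, it follows that $AS(t_0)\le2\Lambda$ and $|d(X(t_0))|\le\Lambda$. So $X(t_0)$ is within $\Lambda$ of an endpoint $x^+$. On $\Gamma\cap J_n$ the drive stays within $o(1)$ of $x^+$, and $Y\ge\delta-C\Lambda$ there.

Let $t\pm h\in\Gamma\cap J_n$. By (\ref{env}), $Y(t)\le\delta+C\Lambda$. Apply Lemma \ref{wave} with
\[\Theta(z)=e^{(z-\nu)h}+e^{-(z-\nu)h}-2\cos\Omega h .\]
Using (\ref{crude}) and $e^{\nu h}+e^{-\nu h}\ge2$, we obtain
\[2(\delta-C\Lambda)\le2(\delta+C\Lambda)\cos\Omega h+C\tau^{3/2}\Lambda .\]
Since $h=o(1)$, this gives $h^2\le C\tau^{3/2}\Lambda$.
\end{proof}

Next we show that a locally largest excursion forces dissipation. Put $T=\tau^{21/10}$.

\begin{lemma}\label{loss}
If $\Lambda(t_1)=D(t_1)$ and $W=[t_1-T,t_1+T]$, then
\[L(W)\ge cS(t_1)^2\min\{\tau^{-1},\ \Lambda(t_1)^{1/2}\}.\]
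\end{lemma}

\begin{proof}
Write $s=S(t_1)$, $\Lambda=\Lambda(t_1)$, $\Lambda_*=\max(\Lambda,As)$ and $w_n=w_n(t_1)$. We may assume that $s,\Lambda>0$ and $L(W)\le s^2/\tau$. Then (\ref{rot}) gives $S=(1+o(1))s$ on $W$. So Lemma \ref{node} applies to every subinterval of $W$ of length at most $\tau/10$.

\emph{Step 1: the drive stays near one steep interval.} Suppose that $d(X)\ge\delta_0/2$ somewhere in $W$. Then $d(X)\ge\delta_0/4$ on a subinterval of length $c$, and $p\ge c$ there by (\ref{plow}). By Lemma \ref{node} with a small fixed $\sigma$, we have $|y|\ge\sigma s$ on half of this subinterval. Hence $L(W)\ge cs^2$, contrary to our assumption.

Thus $X$ stays within $\delta_0/2$ of a single $\Sigma_i$ throughout $W$. As $As=o(1)$, we have $\Lambda=d(X(t_1))+As$. We may therefore write $X(t_1)=x^++\Lambda-As$.

\emph{Step 2: the forcing is small.} On $J_n\subset W$ we have $\dist(X,\Sigma_i)=d_+(X)\le C\Lambda/w_n$. Where $|y|\ge\sigma s$, with $0<\sigma\le1$, inequality (\ref{plow}) gives
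\[\ell\ge c\,\sigma^2s^2w_n\,d_+(X)/\Lambda_* .\]
The rest of $J_n$ has measure at most $C(\sigma+L(J_n)/s^2)$. Therefore
\[M_n\le C\frac{\Lambda_*}{w_n}\Bigl(\sigma+\frac{L(J_n)}{\sigma^2s^2}\Bigr).\]
Optimizing in $\sigma$ gives $M_n\le C(\Lambda_*/w_n)(L(J_n)/s^2)^{1/3}$. For $J_n\not\subset W$ we use (\ref{crude}). By H\"older's inequality and $\mu T=c_0\tau^{1/10}$,
\[E(t_1)^2\le C\Lambda_*^2\bigl[\tau^{1/3}(L(W)/s^2)^{2/3}+\tau^3e^{-\mu T}\bigr]\le C\tau^{-1/3}\Lambda_*^2 .\]

\emph{Step 3: the excursion recurs.} Let $h_0=2\pi/\Omega$, so that $c\le h_0\le C$. Lemma \ref{wave} with $\Theta(z)=e^{zh_0}-e^{\nu h_0}$ gives
\begin{equation}\label{per}
|Y(t+h_0)-e^{\nu h_0}Y(t)|\le C\tau^{-1/6}\Lambda_*\qquad\text{for }|t-t_1|=O(\tau).
\end{equation}
Iterate this $j=\lfloor\tau\rfloor$ times from $t_1$, in the direction in which $e^{\nu t}$ does not decrease. Since $j|\nu|h_0=o(1)$, the final value of $Y$ is at least $e^{j|\nu|h_0}Y(t_1)-C\tau^{5/6}\Lambda_*$. By (\ref{env}), it is at most $\delta+C\Lambda\le Y(t_1)+C\Lambda_*$.

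Since $Y(t_1)\ge\delta/2$, we conclude that $|\nu|\le C\tau^{-1/6}\Lambda_*$. So (\ref{per}) also holds with $e^{\nu h_0}$ replaced by $1$.

Because $\dot X$ is Lipschitz, there is an interval $I_0$ of length $c\Lambda_*^{1/2}\le1$, with $t_1$ as an endpoint, on which $X\ge X(t_1)-\Lambda_*/10$. On its translates $I_j=I_0+jh_0$, with $j=O(\tau)$, we now have
\begin{equation}\label{crest}
X-x^+\ge\Lambda-As-\Lambda_*/10-C|j|\tau^{-1/6}\Lambda_* .
\end{equation}

\emph{Step 4: one of the recurrences dissipates.} It suffices to find one $I_j$ on which $\ell\ge cs^2$.

Suppose first that $\Lambda\ge2As$. For bounded $j$, (\ref{crest}) gives $d(X)\ge\Lambda/3$ on $I_j$. By Lemma \ref{node}, the points within $\tau/20$ of $t_1$ at which $|y|\le s$ form a set of diameter at most $C$. For a sufficiently large constant $j$, this set misses $I_0$ or $I_j$. On the interval that it misses, (\ref{plow}) gives $\ell\ge cs^2$.

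Suppose next that $\Lambda<2As$, so that $A>0$ and $\Lambda_*\le2As$. By (\ref{rot}), the interval $[t_1,t_1+3\pi/\omega]$ contains a subinterval of length $1/\omega$ on which $\omega y=\im\zeta\ge s/2$. This subinterval contains some $I_j$ with $j=O(\tau)$. On that $I_j$ we have $y\ge c\tau s$, so (\ref{crest}) gives
\[X-x^+\ge-C\tau^{5/6}As\ge-Ay/2 .\]
Also $X<x^++\delta_0/2$, by Step 1. The segment $[X,X+Ay]$ therefore meets $(x^+,x^++\delta_0)$, which lies outside $\Sigma$, in a length at least $\min(Ay,\delta_0)/2$. Since $Ay\le C$, (\ref{pprop}) gives $p\ge c$. Again $\ell\ge cs^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $n$ with $\Gamma\cap J_n\ne\emptyset$, choose $t_0\in\Gamma\cap J_n$. We claim that
\begin{equation}\label{comp}
\int_{\Gamma\cap J_n}S^2\le C\tau^{3/2}L(J_n)+C\tau^{3/4}\int e^{-|t-t_0|/T}\ell(t)\,dt .
\end{equation}
If $\Lambda(t_0)=0$, this is immediate from Lemma \ref{gain}. Otherwise let $t_1$ attain the maximum defining $\Lambda(t_0)$, and put $r=|t_1-t_0|$. The triangle inequality gives
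\[\Lambda(t_1)=D(t_1)=\Lambda(t_0)e^{\mu r}.\]
With $\beta=\min\{\tau^{-1},\Lambda(t_1)^{1/2}\}$, we have
\[\min\{\tau^{-1},\ \tau^{3/4}\Lambda(t_0)^{1/2}\}\le C\tau^{3/4}\beta e^{-2r/T}.\]
For $r\le T$ this follows from $\Lambda(t_0)\le\Lambda(t_1)$. For $r>T$ it follows from $\Lambda(t_1)^{1/2}\le\tau\beta$ and $\tau e^{-\mu r/2}\le e^{-2r/T}$.

By (\ref{rot}), $S(t_0)^2\le2S(t_1)^2+4\omega^2rL([t_0-r,t_0+r])$. Moreover $\beta\omega^2r\le Ce^{r/T}$. Lemma \ref{loss} therefore gives
\[\beta S(t_0)^2e^{-2r/T}\le Ce^{-r/T}\int_{|t-t_0|\le r+T}\ell\,dt\le C\int e^{-|t-t_0|/T}\ell\,dt .\]
Together with Lemma \ref{gain}, this proves (\ref{comp}).

Now take $\varepsilon\le1/(4T)$, so that $\chi(t_0)^2\le\chi(t)^2e^{|t-t_0|/(2T)}$. Multiply (\ref{comp}) by $\chi(t_0)^2$ and sum over $n$. The intervals $J_n$ have length $\tau/10$, so
\[\int_\Gamma\chi^2S^2\le C\bigl(\tau^{3/2}+\tau^{3/4}\,T/\tau\bigr)\int\chi^2\ell\le C\tau^{37/20}\int\chi^2\ell .\]
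Lemma \ref{energy} becomes
\[(2\kappa\gamma-C_\tau\varepsilon)\int\chi^2y^2+(c-C\tau^{-3/20})\int\chi^2\ell\le0 .\]
Choose $\tau_*$ so that the second bracket is positive for $\tau\ge\tau_*$. This choice does not involve $\gamma$. For any $\gamma>0$, the first bracket is then positive when $\varepsilon$ is small. Hence $y\equiv0$, which is the contradiction sought in Section 3.
\end{proof}

\section{Anticipatory, complete and lag synchronization}

For the function (\ref{luhe}), with $b_1>a$ and $a\tau_1\ge\tau_*$, the exact condition is
\begin{equation}\label{final}
-\frac{2a}{3}<b_2<b_H:=\frac23\sqrt{a^2+\omega_H^2}=\frac{2a}{3}\Bigl[1+\frac{\pi^2}{2(a\tau_1)^2}+O\bigl((a\tau_1)^{-3}\bigr)\Bigr].
\end{equation}
Under this condition, $x_2(t)-x_1(t+\tau_1-\tau_2)$ tends to zero exponentially from all initial data, whether the drive is periodic, chaotic or hyperchaotic. The synchronization is anticipatory for $\tau_2<\tau_1$, complete for $\tau_2=\tau_1$, and of lag type for $\tau_2>\tau_1$. The threshold is the same in all three cases.

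Outside the interval (\ref{final}), the synchronized state is not asymptotically stable along the equilibria $x_i^*$. This half of the result holds at every delay. Since $b_H<a$ for long delays, the less stringent condition $a>|b_2|$ discussed in \cite{sl} is then insufficient. For their values $a=0.16$ and $\tau_1=25$, the formula gives $b_H\approx0.127$. This agrees with their report of only approximate synchronization at $b_2=0.15$.

\section{Comparison with conditions based on slopes}

We now show that the use of the drive equation cannot be avoided. We return to the scaled variables, with $\tau$ arbitrary.

\begin{proposition}\label{slope}
For every $\tau>0$ there are $\alpha\in(0,\alpha_H)$ and a continuous periodic function $p$, with $0\le p\le\alpha$, such that
\[\dot y(t+\tau)+y(t+\tau)=(p(t)-\alpha)y(t)\]
has a nonzero periodic solution.
\end{proposition}

\begin{proof}
Fix $\tau$. For small $\varepsilon>0$ put $\xi=\omega-\varepsilon$, $\alpha=\alpha_H-\varepsilon\omega/(2\alpha_H)$ and $\tilde m=m+\alpha-\alpha_H$. By (\ref{mprime}),
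\[\tilde m(\xi)=\varepsilon\Bigl[\frac{\omega}{2\alpha_H}+i\alpha_H(\tau+\alpha_H^{-2})\Bigr]+O(\varepsilon^2).\]
So $\arg\tilde m(\xi)$ tends to some $\vartheta\in(0,\pi/2)$.

Choose a nonzero, even, continuous function $G$ with $G(\theta+\pi)=-G(\theta)$. Take it nonnegative on $[-\pi/2,\pi/2]$, and supported there in $|\theta|\le(\pi/2-\vartheta)/2$. Its Fourier coefficients $G_n$ vanish for even $n$, and $G_1=G_{-1}>0$. The periodic function
\[y(t)=\sum_{n\ \mathrm{odd}}\frac{G_n}{\tilde m(n\xi)}e^{in\xi t}=\frac{2G_1}{|\tilde m(\xi)|}\cos\bigl(\xi t-\arg\tilde m(\xi)\bigr)+O(1)\]
solves $\dot y(t+\tau)+y(t+\tau)+\alpha y(t)=G(\xi t)$. The remainder is bounded because $|\tilde m(n\xi)|\ge\sqrt{1+n^2\xi^2}-\alpha_H\ge|n|/C_\tau$ for $|n|\ge3$.

Wherever $G(\xi t)\ne0$, the function $y$ has the same sign as $G(\xi t)$, and $|y|\ge1/(C_\tau\varepsilon)$. Set $p=G(\xi t)/y$ there and $p=0$ elsewhere. Then $0\le p\le C_\tau\varepsilon\le\alpha$, as required.
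\end{proof}

The coefficient $p-\alpha$ lies in $[-kb_2,k_+b_2]$ for every $b_2\in[\alpha/k,\alpha_H/k)$. On this nonempty interval, every criterion that is valid for all coefficients within the slope bounds must fail. This applies to the Krasovskii--Lyapunov and Halanay conditions, to Myshkis--Yorke criteria and to the circle criterion, however they are optimized. For long delays, Theorem \ref{main} gives global exponential synchronization on the whole interval.

\section{Summary and conclusion}

For all sufficiently long feedback delays, we have found the exact condition for global anticipatory, complete and lag synchronization in a class of piecewise linear time-delay systems that contains the model of \cite{sl}. The condition is transverse stability of the equilibria on the steepest segments. An arbitrary time-varying slope can prevent convergence before this threshold is reached, but no slope history generated by the drive and the response can do so. The new range of $b_2$ has relative width of order $(a\tau_1)^{-2}$, and it cannot be enlarged further.

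We have not computed $\tau_*$. In particular, we do not claim sufficiency of (\ref{final}) at the value $a\tau_1=4$ used in the simulations of \cite{sl}. The exact threshold for such intermediate delays, and for modulated delays, is not determined here.

\end{document}
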